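\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{span}}

\title[Gelfand-Zeitlin systems on all coadjoint orbits]{Gelfand-Zeitlin Systems on All Coadjoint Orbits of the Classical Direct Limit Groups}
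\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 17B65, 37J35, 53D17}

\begin{document}

\begin{abstract}
Let $G$ be $GL(\infty)$, $SO(\infty)$ or $Sp(\infty)$. For $G=GL(\infty)$, Colarusso and Lau proved that the Gelfand-Zeitlin flows through a strongly regular element of $\fg^*$ sweep out a Lagrangian ind-subvariety of its coadjoint orbit. For all three groups, we determine exactly which elements of $\fg^*$ have this property. Many coadjoint orbits contain none. We then show that every element of $\fg^*$ has the property once the system is twisted by a suitable locally inner endomorphism of $G$. Thus every coadjoint orbit of $G$ carries a polynomial integrable system with complete flows. The endomorphism cannot be chosen independently of the orbit, and in general it cannot be surjective.
\end{abstract}

\maketitle

\section{Introduction}

Coadjoint orbits are the basic phase spaces of Lie theory, and Gelfand-Zeitlin systems are among the most explicit integrable systems on them. Kostant and Wallach \cite{KW} showed that the Gelfand-Zeitlin functions on $\fgl(n,\C)$ have complete flows and form an integrable system on each regular orbit. The orthogonal version is studied in \cite{Col,CE}. Panyushev and Yakimova \cite{PY} removed the regularity assumption: in type A and for $\mathfrak{so}(n,\C)$, the restrictions of these functions to \emph{any} coadjoint orbit $\cO$ generate an algebra of transcendence degree $\frac12\dim\cO$.

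Colarusso and Lau \cite{CL} began the corresponding theory for direct limit groups. They proved that each coadjoint orbit is a weak symplectic ind-variety \cite[Theorem 1.1]{CL}. On the space $M(\infty)=\fgl(\infty)^*$ of all infinite matrices, they considered the functions $\tr(X_k^d)$, $1\le d\le k$, where $X_k$ is the upper left $k\times k$ corner of $X$. The flows of these functions define an action of an abelian group $A(\infty)$. Their main result \cite[Theorem 1.2]{CL} says that $A(\infty)\cdot X$ is an irreducible Lagrangian ind-subvariety of $GL(\infty)\cdot X$ if $X$ is \emph{strongly regular}, that is, if all these functions have independent differentials at $X$. Our goal is to remove this hypothesis, and to treat $SO(\infty)$ and $Sp(\infty)$ at the same time.

In more detail, let $G$ be one of the three groups, and view $\fg^*$ as a subspace of $M(\infty)$. The Gelfand-Zeitlin functions $f_{kd}$ are defined in Section \ref{s:chains}. For $GL(\infty)$, they are the coefficients of the characteristic polynomials of the corners, and one may read $\tr(X_k^d)$ for $f_{kd}$ below. Put
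\begin{equation}\label{eq:rank}
r(X):=\min_{c\in\C}\rk(X-cI)\in\{0,1,2,\dots,\infty\}.
\end{equation}
Our first theorem replaces strong regularity by a necessary and sufficient condition.

\begin{thm}[Theorem \ref{thm:class}]\label{thm:introclass}
Let $X\in\fg^*$. The orbit $A(\infty)\cdot X$ is Lagrangian in $G\cdot X$ if and only if the Hamiltonian vector fields of the functions $f_{kd}$ with $d\le r(X)$ are linearly independent at $X$. In that case, it is an irreducible ind-subvariety of $G\cdot X$.
\end{thm}

For $GL(\infty)$ and $r(X)=\infty$, the condition is strong regularity by \cite[Proposition 5.17]{CL}, so we obtain the theorem of Colarusso and Lau together with its converse. For finite $r(X)$, there are further Lagrangian orbits. Theorem \ref{thm:introclass} also shows that the literal analogue of the Panyushev-Yakimova theorem is false. For example, the coadjoint orbit of a nonzero matrix with finitely many nonzero entries contains no Lagrangian $A(\infty)$-orbit.

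The remedy is to change the chain of subgroups. Call an endomorphism $\iota$ of $G=\varinjlim G_n$ \emph{locally inner} if its restriction to each $G_n$ is conjugation by an element of $G$. The chain $\iota(G_1)\subset\iota(G_2)\subset\cdots$ has its own Gelfand-Zeitlin functions, each finite set of which is conjugate to a set of standard ones. They are Poisson commuting polynomials on $\fg^*$ with complete flows. We write $A^\iota(\infty)\cdot X$ for the orbit of $X$ under these flows. Our main theorem has no hypothesis on $X$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intromain}
For every $X\in\fg^*$, there is a locally inner endomorphism $\iota$ of $G$ such that $A^\iota(\infty)\cdot X$ is an irreducible Lagrangian ind-subvariety of $G\cdot X$. The same $\iota$ works for all points of $G\cdot X$ outside a countable union of closed subsets, none of which contains $X$.
\end{thm}

In particular, the twisted system has Lagrangian orbits through a very general point of each variety $G_n\cdot X$. Proposition \ref{p:sharp} shows that no $\iota$ serves all coadjoint orbits, and that some orbits are served by no surjective $\iota$. We do not address other direct limit groups, or whether a single commutative algebra of a different kind could serve all orbits.

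To prove Theorem \ref{thm:introclass}, we combine a dimension count on determinantal varieties with the fact that the corners of the conjugates of $X$ are constrained only by rank. For $GL(\infty)$, the latter fact is part of Bik's description of orbit closures \cite{Bik}; see also \cite{Eg}. We need a relative version, in which a smaller corner is held fixed. To prove Theorem \ref{thm:intromain}, we enlarge each subgroup of the chain in a generic direction inside a much larger group. A tangent vector annihilated by the resulting functions must preserve a Schur complement to first order, and this forces it to be tangent to an orbit of some $\iota(G_n)$. That step is an infinitesimal form of Kalman's uniqueness theorem for minimal realizations \cite{Ka}. Kostant-Wallach theory was earlier related to rational maps in \cite{BP} and to matrix theory in \cite{SP}.

Section 2 introduces the three systems and contains the finite dimensional computations. Section 3 proves Theorem \ref{thm:introclass}, and determines the orbits of $GL(\infty)$ and $SO(\infty)$ for which no twist is needed. Section 4 proves Theorem \ref{thm:intromain} and its sharpness.

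\bigskip
\noindent
{\bf Notation.} The ground field is $\C$, and topological terms refer to the Zariski topology unless we say otherwise. The rank of an infinite matrix is the supremum of the ranks of its corners. Let $K\supseteq\Qbar$ be a countable subfield of $\C$. A point of an irreducible variety defined over $\Qbar$ is \emph{$K$-generic} if it lies in no proper closed subset defined over $K$. Such points exist because $\C$ is uncountable. \emph{Generic} means $\Qbar$-generic.

\section{Gelfand-Zeitlin Systems for the Classical Groups}

\subsection{The three chains}\label{s:chains}
We refer to the three cases as (GL), (SO) and (Sp). Let $E$ be the infinite block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put $\Omega=I$ in cases (GL) and (SO), and $\Omega=E$ in case (Sp). The trace pairing identifies $\fg^*$ with $M(\infty)$ in case (GL), and otherwise with the fixed space of $\sigma(X)=-\Omega^{-1}X^T\Omega$. The coadjoint action is conjugation. By \cite[Theorem 1.1]{CL}, the ind-variety $G\cdot X=\varinjlim G_n\cdot X$ has tangent space $[\fg,X]$ at $X$ and weak symplectic form
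$$\omega([a,X],[b,X])=\tr(X[a,b]).$$
As in \cite{CL}, an \emph{ind-subvariety} is a subset meeting each $G_n\cdot X$ in a locally closed subvariety, and a subspace $L\subseteq[\fg,X]$ is \emph{Lagrangian} if $L^\perp=L$.

Let $G_k=GL(k,\C)$ or $SO(k,\C)$ in the first two cases. In case (Sp), let $G_k$ be the symplectic group of $\C^k$ for even $k$, and the stabilizer of the basis vector $e_k$ in $G_{k+1}$ for odd $k$. The use of such intermediate groups goes back to \cite{GZ,Pr}. In this case $\fg_k$ is spanned by the matrices $vv^T\Omega$ with $v\in\C^k$, and $G_k$ preserves $\C^k$ and has determinant $1$ on it.

In all cases, the restriction of $X$ to $\fg_k$ is the same datum as the corner $(\Omega X)_k$, and
$$P_k(X;t):=\det\big(\Omega(t-X)\big)_k=\sum_{d=0}^k p_{kd}(X)\,t^{k-d}$$
is $G_k$-invariant. Call a pair $(k,d)$ with $1\le d\le k$ \emph{admissible} if $d$ is even in case (SO) and $k-d$ is even in case (Sp); there is no condition in case (GL). Transposition shows that $p_{kd}=0$ for the other pairs. For admissible pairs put $f_{kd}=p_{kd}$, except that $f_{kk}$ is the Pfaffian of $X_k$ in case (SO). We say that $f_{kd}$ has \emph{level} $k$, and we let $J$ be the set of all these functions.

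For even $n$, we identify $\fg_n^*$ with $\fg_n$, so that $X$ restricts to $X_n$. For even $0\le n<N$, let $G(n,N)\subseteq G_N$ be the classical group of the same type on the coordinates $n+1,\dots,N$. It is connected and commutes with $G_n$.

\subsection{The flows}
Let $f\in J$ have level $k$. Its gradient $\nabla f(X)$ lies in $\fg_k$, and its Hamiltonian vector field is $\xi_f(X)=-[\nabla f(X),X]$. Functions of level at least $k$ are $G_k$-invariant, so $J$ is Poisson commutative. Invariance also shows that $\xi_f(X)$ restricts to zero on $\fg_k$. Hence $\xi_f$ has the complete flow $X\mapsto\Ad(\exp(-s\nabla f(X)))X$.

These flows define an action of $A(\infty)=\bigoplus_{f\in J}\C$. In case (GL), its orbits are those considered in \cite{CL}, by Newton's identities. Let $A_n$ be the subgroup given by the levels $\le n$; it acts holomorphically on $G_N\cdot X$ for $N\ge n$. Let $\fa(n)_X$ be the span of the corresponding vectors $\xi_f(X)$, and let $\fa_X=\bigcup_n\fa(n)_X$. Since $df=-\omega(\xi_f,\cdot)$ on $[\fg,X]$,
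\begin{equation}\label{eq:perp}
\fa_X\subseteq\fa_X^\perp=\{Z\in[\fg,X]:\ df_X(Z)=0\text{ for all }f\in J\}.
\end{equation}
For the same reason, a family of vectors $\xi_f(X)$ is independent if and only if the differentials $df_X$ are independent on $[\fg,X]$.

\begin{dfn}
The orbit $A(\infty)\cdot X$ is \emph{Lagrangian} if $\fa_X^\perp=\fa_X$.
\end{dfn}

The flows preserve each $f$ and each $\xi_f$, so this condition holds at all points of the orbit if it holds at one. Let $F(X)\subseteq G\cdot X$ be the common level set of $J$ through $X$. It is closed and contains $A(\infty)\cdot X$. If a Lagrangian orbit is an ind-subvariety, then its Zariski tangent space at a point $Y$ lies between $\fa_Y$ and $\fa_Y^\perp$ by (\ref{eq:perp}). It is therefore a Lagrangian ind-subvariety in the sense of \cite{CL}.

\subsection{Rank varieties}
The number $r=r(X)$ of (\ref{eq:rank}) is constant on $G\cdot X$. In cases (SO) and (Sp) it equals $\rk X$: if $X-cI$ has finite rank, then so does $\sigma(X-cI)=X+cI$, whence $c=0$. In case (GL), translation by $cI$ commutes with $G$, preserves $\omega$, and changes $f_{k1},\dots,f_{kk}$ by a unitriangular affine substitution. We may therefore assume that $\rk X=r$. If $r=0$, the orbit is a point and our theorems are trivial. So we fix $1\le r\le\infty$, with $r$ even or infinite in case (SO).

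Let $J^r$ be the set of $f_{kd}\in J$ with $d\le r$. The other members of $J$ vanish on matrices of rank at most $r$, so their vector fields vanish on $G\cdot X$. Let $J_n^r$ consist of the members of $J^r$ of level $\le n$, and put $M_n=|J^r_n|$ and $m_n=M_n-M_{n-1}$.

Call a positive integer $n$ \emph{large} if it is even and, when $r$ is finite, greater than $r$. For large $n$, let $\cR_n\subseteq\fg_n$ be the variety of elements of rank at most $r$. Let $\cR_n^\circ$ be the locus of rank exactly $r$ if $r<\infty$, and all of $\fg_n$ if $r=\infty$.

If $r<\infty$, every element of $\fg_n$ or $\fg^*$ of rank at most $r$ has a \emph{factorization} $\psi\phi$, where $\phi$ has $r$ rows and $\psi$ has $r$ columns. In cases (SO) and (Sp), we require
\begin{equation}\label{eq:factor}
\psi=\Omega^{-1}\phi^T\beta,\qquad\text{where $\beta=E_r$ in case (SO) and $\beta=I_r$ in case (Sp).}
\end{equation}
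Here and below, $\Omega$ also denotes its diagonal blocks of even size. Thus $\cR_n$ is irreducible. The set $\cR_n^\circ$ is a single orbit under equivalence, or congruence, of the matrices $\Omega x$. So it is smooth, and by equivariance the map from factorizations to $\cR_n$ is a submersion over it. We will often use the following elementary fact about an injective matrix $\psi$ and a surjective matrix $\phi$:
\begin{equation}\label{eq:gauge}
\psi'\phi=\psi\phi'\ \Longrightarrow\ \psi'=\psi\gamma\text{ and }\phi'=\gamma\phi\text{ for a unique }\gamma.
\end{equation}

\begin{lem}\label{l:count}
Let $n$ be large. Then $\dim\cR_n=M_n+M_{n-1}$, and $J_n^r$ is algebraically independent on $\cR_n$.
\end{lem}

\begin{proof}
Put $s=\min(n,r)$ and $m_0=0$. Counting admissible pairs gives the middle column below, and the last column is standard.
$$
\begin{array}{c|c|c}
& m_{k-1}+m_k&\dim\cR_n\\ \hline
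\text{(GL)}&\min(k-1,r)+\min(k,r)&2ns-s^2\\
\text{(SO)}&\min(k-1,r)&ns-\binom{s+1}{2}\\
\text{(Sp)}&\min(k,r)&ns-\binom{s}{2}
\end{array}
$$
Summing over $1\le k\le n$ proves the first assertion.

For the second, substitute $\Omega x=\phi^T\beta\phi$, where $\phi$ is an $s\times n$ matrix of variables, $\beta=E_s$ in case (SO), and $\beta=I_s$ otherwise. By the Laplace and Cauchy-Binet formulas,
$$p_{kd}=\sum\pm\det\Omega_{S^c,T^c}\,\det\beta_{U,V}\,\det\phi_{U,S}\,\det\phi_{V,T},$$
where $S,T\subseteq\{1,\dots,k\}$ and $U,V\subseteq\{1,\dots,s\}$ have $d$ elements. Use the lexicographic order with $\phi_{1n}>\dots>\phi_{11}>\phi_{2n}>\cdots$. The largest monomial that can occur is
$$\prod_{i=1}^d\phi_{i,k+1-i}^2.$$
It occurs only for $U=V=\{1,\dots,d\}$ and $S=T=\{k-d+1,\dots,k\}$. Its coefficient $\pm\det\Omega_{k-d}\det\beta_d$ is nonzero for admissible $(k,d)$. For fixed $k$, these monomials have strictly increasing supports, and for different $k$ they have disjoint supports. Their exponent vectors are thus linearly independent, so the $p_{kd}$ are algebraically independent. Replacing $p_{kk}$ by a square root does not affect this.
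\end{proof}

We call $x\in\cR_n^\circ$ \emph{good} if the members of $J_n^r$ have independent differentials on $T_x\cR_n$. By Lemma \ref{l:count}, the good points form a nonempty open set defined over $\Qbar$, so generic points are good. Let $\nu_x\subseteq\fg_n$ denote the annihilator of $T_x\cR_n$.

\begin{lem}\label{l:codim}
Let $n$ be large and $x\in\cR^\circ_n$. Suppose that the $m_n$ members of $J^r$ of level $n$ have independent differentials on $T_x\cR_n$. Then their common kernel is $[\fg_n,x]$.
\end{lem}

\begin{proof}
By invariance, it suffices to show that $[\fg_n,x]$ has codimension at most $m_n$ in $T_x\cR_n$, that is, that the centralizer satisfies $\dim\fg_n^x\le\dim\nu_x+m_n$. We use Kostant's criterion \cite[Theorem 9]{Ko}: if $\ell$ invariant polynomials on a reductive Lie algebra of rank $\ell$ have independent differentials at a point, then that point is regular. This settles the case $r=\infty$.

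Let $r<\infty$ and factor $x=\psi\phi$. Then $y=\phi\psi$ lies in $\fk$, where $\fk=\fgl(r,\C)$ in case (GL), and $\fk$ is the Lie algebra preserving $\beta$ otherwise. The rank of $\fk$ is $m_n$, and $\det(t-x)=t^{n-r}\det(t-y)$. Since the factorization map is a submersion, Kostant's criterion gives $\dim\fk^y=m_n$.

If $a\in\fg_n^x$, then (\ref{eq:gauge}) gives a unique $\gamma$ with $a\psi=\psi\gamma$ and $\phi a=\gamma\phi$. It commutes with $y$. Transposing the second equation and using (\ref{eq:factor}) shows that $\gamma\in\fk$. If $\gamma=0$, then $a$ annihilates every tangent vector $\dot\psi\phi+\psi\dot\phi$, so $a\in\nu_x$. The inequality follows.
\end{proof}

\begin{prop}\label{p:finite}
Let $Y\in\fg^*$ have rank at most $r$, let $n$ be large, and suppose that $Y_n\in\cR_n^\circ$.
\begin{enumerate}
\item If $Y_n$ is good, then the members of $J^r_{n-1}$ have independent differentials on $[\fg_n,Y_n]$, and
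$\fa_Y^\perp\cap[\fg_n,Y]=\fa(n)_Y$.
\item If the vectors $\xi_f(Y)$, $f\in J_n^r$, are independent, then $Y_n$ is good, and $A_n\cdot Y$ is an irreducible open subset of $F(Y)\cap G_n\cdot Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $x=Y_n$. The first assertion follows from Lemma \ref{l:codim}. Consequently,
$$H=\{h\in\fg_n:\ df_x([h,x])=0\text{ for all }f\in J_n^r\}$$
has codimension $M_{n-1}$ in $\fg_n$. It contains $\nu_x$, and $\dim H/\nu_x=\dim\cR_n-M_{n-1}=M_n$. The $M_n$ gradients $\nabla f(x)$, $f\in J^r_n$, lie in $H$ and are independent modulo $\nu_x$. Together with $\nu_x$, they therefore span $H$.

It remains to see that $[\nu_x,Y]=0$. For $b\in\fg$, the vector $[b,Y]_n$ is tangent to $\cR_n$. So for $a\in\nu_x$ we have $\tr(b[a,Y])=-\tr(a[b,Y])=0$, as required.

(2) The differentials of $J_n^r$ are independent on $[\fg,Y]$, whose projection to $\fg_n$ lies in $T_{Y_n}\cR_n$. Hence $Y_n$ is good. Let $F^\circ$ be the open subset of $F(Y)\cap G_n\cdot Y$ on which the vector fields of $J_n^r$ are independent. It is $A_n$-stable, and (1) applies at each of its points. Thus its Zariski tangent spaces have dimension at most $M_n$, while the $A_n$-orbits in it are immersed submanifolds of dimension $M_n$. It follows that $F^\circ$ is smooth and that these orbits are open in the classical topology. They are then the connected components of $F^\circ$, which are irreducible and Zariski open.
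\end{proof}

\section{Lagrangian Orbits of the Standard System}

\subsection{Prescribing corners}
We begin with a lemma from linear algebra. For a bilinear form $b$ on $V$ and $v,w\in V^p$, we write $b(v,w)$ for the $p\times p$ Gram matrix.

\begin{lem}\label{l:forms}
Let $b_1,\dots,b_s$ be bilinear forms on $V$, no nontrivial combination of which has finite rank. Let $\ell,\ell'$ be linear surjections from $V$ onto finite dimensional spaces.
\begin{enumerate}
\item There are $v,w\in V^p$ with any prescribed values of $\ell'(v)$, $\ell(w)$ and the $b_i(v,w)$.
\item If each $b_i$ is symmetric or skew, there is $w\in V^p$ with any prescribed value of $\ell(w)$, and any prescribed values of the $b_i(w,w)$ having the same symmetries as the $b_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat both parts together, using only pairs with $v=w$ for (2). Choose $(v_0,w_0)$ satisfying the linear conditions. Let $\mathcal Q$ be the finite dimensional space of allowed $s$-tuples of matrices.

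If $V'\subseteq V$ has finite codimension, then the tuples $(b_i(v,w))_i$ with $v,w\in(V')^p$ span $\mathcal Q$. Otherwise there is a nonzero $(\Lambda_i)\in\mathcal Q$ with $\sum_i\tr(\Lambda_i^Tb_i(v,w))=0$ for all such pairs. Then the form $\sum_i\Lambda_i\otimes b_i$ vanishes on $\C^p\otimes V'$; in (2) this follows by polarization, since the form is symmetric. So a nontrivial combination of the $b_i$ vanishes on $V'$ and has finite rank, a contradiction.

We can therefore choose pairs $(v_1,w_1),\dots,(v_q,w_q)$ successively, so that their Gram tuples form a basis of $\mathcal Q$, their vectors lie in $\ker\ell\cap\ker\ell'$, and each pair is orthogonal on both sides, for all $b_i$, to $(v_0,w_0)$ and to the earlier pairs. For suitable scalars $c_\alpha$, the pair $v=v_0+\sum c_\alpha v_\alpha$, $w=w_0+\sum c_\alpha w_\alpha$ is a solution, because
$$b_i(v,w)=b_i(v_0,w_0)+\sum_\alpha c_\alpha^2\,b_i(v_\alpha,w_\alpha).$$
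\end{proof}

Let $n$ be large, and let $Y$ be an element of rank at most $r$ in $\fg^*$, or in $\fg_N$ with $N\ge2n$ even. We use the block notation
\begin{equation}\label{eq:blocks}
Y=\begin{pmatrix}x&B\\C&D\end{pmatrix},\quad x=Y_n,\qquad\text{and}\qquad Y=\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}\begin{pmatrix}\phi_1&\phi_2\end{pmatrix}\ \text{ if }r<\infty.
\end{equation}
Suppose that $Y_{2n}$ is generic in $\cR_{2n}$. Then $x$ is generic in $\cR_n$, and $D\ne0$. If $r=\infty$, then $B$ is surjective and $C$ is injective. If $r<\infty$, then $x$ and $D$ have rank $r$, so $\phi_1,\phi_2$ are surjective and $\psi_1,\psi_2$ are injective.

\begin{prop}\label{p:extend}
Let $Y\in\fg^*$ satisfy $r(Y)=\rk Y=r$. Suppose that $n=0$, or that $n$ is large and $Y_{2n}$ is generic. For every large $m>n$, there are $N\ge m$ and $u\in G(n,N)$ such that $(u^{-1}Yu)_m$ is generic in $\cR_m$.
\end{prop}

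\begin{proof}
There is a generic $T\in\cR_m$ with $T_n=Y_n$. Indeed, a corner of a generic point is generic, and any two generic points of $\cR_n$ are conjugate under $\operatorname{Aut}(\C/\Qbar)$. Let $B_T,C_T,D_T$ be the other blocks of $T$. Put $p=m-n$ and $V=\Span\{e_i:i>n\}$, and view elements of $V^p$ as matrices with $p$ columns. We claim that there are $v,w\in V^p$, equal in cases (SO) and (Sp), such that $w^\dagger:=\Omega_p^{-1}v^T\Omega$ satisfies
\begin{equation}\label{eq:frame}
w^\dagger w=I_p,\qquad Bw=B_T,\qquad w^\dagger C=C_T,\qquad w^\dagger Dw=D_T.
\end{equation}

If $r=\infty$, no nontrivial combination of the forms $\Omega$ and $\Omega D$ on $V$ has finite rank. Lemma \ref{l:forms} then gives (\ref{eq:frame}). In cases (SO) and (Sp), the condition on $C$ is the transpose of the condition on $B$.

If $r<\infty$, there is a factorization
$$T=\begin{pmatrix}\psi_1\\ \psi_T\end{pmatrix}\begin{pmatrix}\phi_1&\phi_T\end{pmatrix}.$$
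This is clear for $n=0$. For $n>0$, it holds because two factorizations of the rank $r$ matrix $Y_n$ differ by an element of $GL(r,\C)$, which preserves $\beta$ in cases (SO) and (Sp). Lemma \ref{l:forms}, applied to the single form $\Omega$, gives $w^\dagger w=I_p$, $\phi_2w=\phi_T$ and $w^\dagger\psi_2=\psi_T$. The last two conditions are equivalent in cases (SO) and (Sp). Again (\ref{eq:frame}) follows.

For sufficiently large $N$, some $u\in G(n,N)$ has $w$ as its first $p$ columns and $w^\dagger$ as the first $p$ rows of its inverse. In case (GL), complete $w$ by a basis of $\ker w^\dagger$. In the other cases, use Witt's theorem, changing the sign of a later column if necessary in case (SO). Then $(u^{-1}Yu)_m=T$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Let $X\in\fg^*$ and $r=r(X)$. The following are equivalent.
\begin{enumerate}
\item $A(\infty)\cdot X$ is Lagrangian.
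\item $\fa_X^\perp$ is isotropic.
\item The vectors $\xi_f(X)$, $f\in J^r$, are linearly independent.
\end{enumerate}
If they hold, then $A(\infty)\cdot X$ is an irreducible ind-subvariety of $G\cdot X$, and it is open in $F(X)$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (3). For all sufficiently large even $n$, we have $X_n\in\cR_n^\circ$, so Proposition \ref{p:finite} gives $\fa_X^\perp\cap[\fg_n,X]=\fa(n)_X$. This proves (1). The flows preserve (3), so Proposition \ref{p:finite}(2) applies at every point of $(A(\infty)\cdot X)\cap(G_n\cdot X)$. This set is thus open in $F(X)\cap G_n\cdot X$. Moreover, $A(\infty)\cdot X$ is irreducible, being the increasing union of the irreducible sets $A_n\cdot X$.

Now assume (2), and suppose that (3) fails. Then for some large $n$ and some $f_0\in J^r_{n-1}$, the differential $df_0$ on $[\fg,X]$ is a combination of the differentials of the other members of $J^r_{n-1}$. By Proposition \ref{p:extend}, there is an even $N\ge n$ such that $\cO=G_N\cdot X_N\subseteq\cR_N$ contains a point with good $n\times n$ corner. Such points form a dense open subset of $\cO$.

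Suppose that $h\in\fg_N$ and that $[h,X_N]$ is annihilated by the differentials of $J_N^r$. Then $[h,X]\in\fa_X^\perp$, since the functions of higher level are $G_N$-invariant. By (2), the common kernel of these differentials on $T_{X_N}\cO$ is isotropic. They therefore have rank at least $\frac12\dim\cO$ at $X_N$, and this is the greatest rank that commuting functions on $\cO$ can have at any point.

The same rank is attained at $X_N$ without $f_0$. Hence, on a dense open subset of $\cO$, $df_0$ is a combination of the differentials of $J_N^r\setminus\{f_0\}$. Choose $y$ in this subset with $y_n$ good, and restrict the relation to $[\fg_n,y]$. The functions of level at least $n$ drop out. What remains is a nontrivial relation among the differentials of $J^r_{n-1}$ on $[\fg_n,y_n]$, contrary to Proposition \ref{p:finite}(1).
\end{proof}

\begin{exam}
In case (GL), let all entries of $X$ equal $1$. Then $r=1$, and the vectors $\xi_{f_{k1}}(X)=[I_k,X]$ are independent. So $A(\infty)\cdot X$ is Lagrangian, although no element of $G\cdot X$ is strongly regular.

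In any of the three cases, let $X\neq0$ have finitely many nonzero entries. Each $Y\in G\cdot X$ lies in some $\fg_n$ with $n$ even, and then $\xi_f(Y)=0$ for all $f$ of even level at least $n$. If $r\ge2$, or in case (GL), infinitely many such $f$ lie in $J^r$. In the remaining case, (Sp) with $r=1$, we have $f_{k1}=\pm(\Omega X)_{kk}$ for odd $k$, and $\xi_{f_{k1}}(Y)=0$ for $k>n$. So $G\cdot X$ contains no Lagrangian $A(\infty)$-orbit.
\end{exam}

\begin{cor}
Let $G=GL(\infty)$ or $SO(\infty)$, and let $r=r(X)$. Then $G\cdot X$ contains a Lagrangian $A(\infty)$-orbit if and only if, for some $n$, the vectors $\xi_f(X)$ with $f\in J^r$ of level at least $n$ are independent.
\end{cor}

\begin{proof}
The functions of level at least $n$ are $G_n$-invariant, so the condition depends only on $G\cdot X$. It is necessary by Theorem \ref{thm:class}.

Conversely, we may take $n$ large with $X_n\in\cR_n^\circ$. Lemmas \ref{l:count} and \ref{l:codim} give $\dim G_n\cdot X_n=2M_{n-1}$. By the theorem of \cite{PY} quoted in the introduction, the functions of level $\le n$ have transcendence degree $M_{n-1}$ on $G_n\cdot X_n$. Only the $M_{n-1}$ members of $J^r_{n-1}$ can be nonconstant there. After conjugating $X$ by $G_n$, we may thus assume that the corners $\xi_f(X)_n$, $f\in J^r_{n-1}$, are independent. Since $\xi_f(X)_n=0$ for $f$ of level at least $n$, condition (3) of Theorem \ref{thm:class} holds.
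\end{proof}

\section{Integrable Systems on Arbitrary Coadjoint Orbits}

\subsection{Twisted systems}
Let $\iota$ be a locally inner endomorphism of $G$, and let $\iota^*:\fg^*\to\fg^*$ be the transpose of its differential. If $n$ is even and $\iota$ is conjugation by $g$ on $G_n$, then
\begin{equation}\label{eq:twist}
(\iota^*Y)_n=(g^{-1}Yg)_n.
\end{equation}
So the functions $f\circ\iota^*$ with $f\in J$ of level $\le n$ are the translates by $g$ of the standard ones. It follows that the functions $f\circ\iota^*$, $f\in J$, commute and have complete flows. We use a superscript $\iota$ for the associated objects $A^\iota(\infty)$, $A_n^\iota$, $\fa^\iota_Y$, $\fa^\iota(n)_Y$ and $F^\iota(Y)$. Equation (\ref{eq:perp}) and the remarks following it apply to them. In case (GL), $\iota^*$ commutes with translation by scalars, so we may still assume $\rk X=r(X)$.

\subsection{A rigidity lemma}
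The next lemma says that all the ways of continuing the chain beyond $G_n$, taken together, detect every direction transverse to the $G_n$-orbit.

\begin{lem}\label{l:rigid}
Let $n$ be large, let $N\ge2n$ be even, and let $Y\in\cR_N$ have generic corner $Y_{2n}$. Suppose that $Z\in[\fg_N,Y]$ satisfies
\begin{equation}\label{eq:allu}
df_{u^{-1}Yu}(u^{-1}Zu)=0\quad\text{for all $f\in J$ of level at most $n+2$}
\end{equation}
for every $u\in G(n,N)$. Then $Z\in[\fg_n,Y]$.
\end{lem}

\begin{proof}
We use the notation (\ref{eq:blocks}), and a dot denotes the derivative in the direction $Z$. Consider the Schur complement
$$\Sigma=\Omega\big(t-D-C(t-x)^{-1}B\big),$$
a bilinear form on $\C^{N-n}$ with values in $\C(t)$. For $i=1,2$, we have
$$\frac{P_{n+i}(u^{-1}Yu;t)}{P_n(Y;t)}=
\begin{cases}\det(u^{-1}\Sigma u)_i&\text{in case (GL),}\\ \det(u^T\Sigma u)_i&\text{otherwise.}\end{cases}$$
By (\ref{eq:allu}), the derivatives of these expressions vanish. We claim that $\dot\Sigma=0$.

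In case (GL), taking $i=1$ gives $\dot\Sigma(v,w)=0$ whenever $v^Tw=1$, which proves the claim. In the other cases, let $\Sigma^+$ and $\Sigma^-$ be the symmetric and skew parts of $\Sigma$. If $v,w$ are the first two columns of $u$, the two determinants are
$$\Sigma^+(v,v)\qquad\text{and}\qquad\Sigma^+(v,v)\Sigma^+(w,w)-\Sigma^+(v,w)^2+\Sigma^-(v,w)^2.$$
The multiples of the possible vectors $v$ are dense, so $\dot\Sigma^+=0$. Then $\Sigma^-(v,w)\dot\Sigma^-(v,w)=0$. Every $\Omega$-nondegenerate plane is spanned by such a pair $v,w$, so this identity holds for all $v,w\in\C^{N-n}$. Now $\Sigma^-\ne0$, since its leading term at $t=\infty$ is $t\Omega$ in case (Sp) and $-D$ in case (SO). Hence $\dot\Sigma^-=0$, and the claim follows.

Expanding at $t=\infty$, we conclude that $D$, $CB$ and $CxB$ have derivative zero. It suffices to find $h\in\fgl(n,\C)$ with $Z=[h,Y]$, because in cases (SO) and (Sp) we can then replace $h$ by $\frac12(h+\sigma(h))$.

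Suppose that $r=\infty$. From $\dot CB+C\dot B=0$ and (\ref{eq:gauge}), we obtain $h$ with $\dot B=hB$ and $\dot C=-Ch$. The derivative of $CxB$ is then $C(\dot x-[h,x])B$. Hence $\dot x=[h,x]$, and $Z=[h,Y]$.

Suppose that $r<\infty$. Since $Z$ is a commutator with $Y=\psi\phi$, we can write $Z=\dot\psi\phi+\psi\dot\phi$. From $\dot D=0$ and (\ref{eq:gauge}), we obtain $\gamma$ with $\dot\psi_2=\psi_2\gamma$ and $\dot\phi_2=-\gamma\phi_2$. Replacing $(\dot\psi,\dot\phi)$ by $(\dot\psi-\psi\gamma,\dot\phi+\gamma\phi)$, we may assume that $\dot\psi_2=0$ and $\dot\phi_2=0$. As $CB=\psi_2\phi_1\psi_1\phi_2$, it follows that $\dot\phi_1\psi_1+\phi_1\dot\psi_1=0$. Choose a left inverse $\lambda$ of $\psi_1$ and a right inverse $\rho$ of $\phi_1$, and set
$$h=\dot\psi_1\lambda-\rho\,\dot\phi_1(I_n-\psi_1\lambda).$$
Then $h\psi_1=\dot\psi_1$ and $\phi_1h=-\dot\phi_1$. Thus $Z=[h,Y]$.
\end{proof}

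\subsection{Construction of the twist}

\begin{thm}\label{thm:main}
Let $X\in\fg^*$. There are a locally inner endomorphism $\iota$ of $G$ and a countable intersection $\cU$ of open subsets of $G\cdot X$, with $X\in\cU$, such that for every $Y\in\cU$:
\begin{enumerate}
\item $(\fa_Y^\iota)^\perp=\fa^\iota_Y$;
\item $A^\iota(\infty)\cdot Y$ is an irreducible Lagrangian ind-subvariety of $G\cdot X$, and it is open in $F^\iota(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The construction.} Put $n_0=N_0=0$, and fix large integers $n_1<n_2<\cdots$. We choose inductively even integers $N_j\ge\max(2n_j,N_{j-1})$ and elements $u_j\in G(n_{j-1},N_j)$. Write $g_j=u_1\cdots u_j\in G_{N_j}$, and let $K_j$ be the countable field generated over $\Qbar$ by the entries of $X,u_1,\dots,u_j$. We require:
\begin{enumerate}
\item[(a)] if $b\in\fg_{N_{j-1}}$ and $[b,X]_{N_j}=0$, then $[b,X]=0$;
\item[(b)] $u_j$ is $K_{j-1}$-generic in $G(n_{j-1},N_j)$;
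\item[(c)] $(g_j^{-1}Xg_j)_{2n_j}$ is generic in $\cR_{2n_j}$.
\end{enumerate}
Condition (a) holds for all sufficiently large $N_j$, since $\fg_{N_{j-1}}$ is finite dimensional. By Proposition \ref{p:extend}, applied to $g_{j-1}^{-1}Xg_{j-1}$, we may also take $N_j$ so large that some choice of $u_j$ satisfies (c). The choices violating (c) then form a union of proper closed subsets defined over $K_{j-1}$. So every $u_j$ satisfying (b) satisfies (c), and the induction continues.

Since $u_{j+1}$ commutes with $G_{n_j}$, there is a locally inner endomorphism $\iota$ which is conjugation by $g_j$ on $G_{n_j}$ for every $j$. Set
$$\cU=\{Y\in G\cdot X:\ (g_j^{-1}Yg_j)_{2n_j}\text{ is generic for all }j\}.$$
This is a countable intersection of open sets, and it contains $X$ by (c).

\medskip
\emph{Proof of (1).} Let $Y=gXg^{-1}\in\cU$, and let $Z=[a,Y]\in(\fa^\iota_Y)^\perp$, where $g\in G$ and $a\in\fg$. The transcendence degree of $K_j(g,a)$ over $K_j$ is finite and nonincreasing in $j$, so it is eventually constant. Fix $j\ge1$ beyond that point, with $g\in G_{N_j}$ and $a\in\fg_{N_j}$. By additivity of transcendence degrees, $u_{j+1}$ has the same transcendence degree over $K_j(g,a)$ as over $K_j$. So by (b), it is $K_j(g,a)$-generic.

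Put $n=n_j$, $N=N_{j+1}$, and
$$Y'=g_j^{-1}Yg_j,\qquad a'=g_j^{-1}ag_j,\qquad Z'=[a',Y'].$$
Since $n+2\le n_{j+1}$, Equation (\ref{eq:twist}) shows that $Y'_N$ and $Z'_N=[a',Y'_N]$ satisfy (\ref{eq:allu}) for $u=u_{j+1}$. These are polynomial equations in $u$ with coefficients in $K_j(g,a)$, so they hold for all $u\in G(n,N)$. Lemma \ref{l:rigid} gives $h\in\fg_n$ with $[a'-h,Y']_N=0$.

Now $a'-h\in\fg_{N_j}$, and $Y'$ is conjugate to $X$ under $G_{N_j}$. Condition (a) therefore gives $Z'=[h,Y']$. The standard functions of level $\le n$ annihilate $Z'$ by (\ref{eq:twist}), and those of higher level do so by $G_n$-invariance. As $Y'_n$ is good, Proposition \ref{p:finite}(1) shows that $Z'\in\fa(n)_{Y'}$. Conjugating by $g_j$ gives $Z\in\fa^\iota(n)_Y$.

\medskip
\emph{Proof of (2).} Write $F=F^\iota(Y)$, $\cL=A^\iota(\infty)\cdot Y$ and $\cL_j=A^\iota_{n_j}\cdot Y$. Apply Proposition \ref{p:finite}(1) to $g_j^{-1}Yg_j$ at level $2n_j$. It shows that the vector fields of $f\circ\iota^*$, $f\in J^r_{n_j}$, are independent at $Y$. By Proposition \ref{p:finite}(2), $\cL_j$ is irreducible and locally closed in $G_N\cdot X$ for sufficiently large $N$. In particular, the increasing union $\cL=\bigcup_j\cL_j$ is irreducible.

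We claim that for every $k$ and every $y\in\cL\cap G_k\cdot X$, some $\cL_j$ contains a classical neighbourhood of $y$ in $F\cap G_k\cdot X$. Since $\cL_j$ is constructible, it then contains a Zariski neighbourhood. So $\cL\cap G_k\cdot X$ is open in $F\cap G_k\cdot X$, and (2) follows from (1).

To prove the claim, we may increase $k$ and apply a flow, and so assume that $y=Y$. Let $S$ be one of the finitely many irreducible components of $F\cap G_k\cdot X$ through $Y$. Because $Y\in\cU$, the set $S\setminus\cU$ is a countable union of proper closed subsets of $S$. At each $z\in S\cap\cU$, Part (1) gives $T_zS\subseteq(\fa^\iota_z)^\perp=\fa^\iota_z$. Hence $S\cap\cU$ is covered by the constructible sets
$$S_j=\{z\in S:\ T_zS\subseteq\fa^\iota(n_j)_z\}.$$
An irreducible complex variety is not a countable union of proper closed subsets, so some $S_j$ contains a dense open subset of $S$.

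Take $N\ge\max(k,N_j)$. On the manifold $G_N\cdot X$, the distribution $\fa^\iota(n_j)$ is spanned by commuting vector fields that are independent at $Y$. There is thus a holomorphic submersion $\pi$, defined near $Y$, with $\ker d\pi=\fa^\iota(n_j)$ and with its fibre through $Y$ contained in $\cL_j$. The differential of $\pi|_S$ vanishes on a dense subset of the smooth locus, so $\pi|_S$ is constant near $Y$. Therefore $\cL_j$ contains a classical neighbourhood of $Y$ in $S$. Taking the largest $j$ over the components $S$ proves the claim.
\end{proof}

\subsection{Sharpness}
We conclude by showing that $\iota$ can be neither fixed in advance nor required to be an automorphism. The matrix $E$ lies in $\fg^*$ in all three cases, and $r(E)=\infty$. For even $n$, the centralizer of $E_n$ in $\fg_n$ contains a copy of $\fgl(n/2,\C)$ and commutes with $E$.

\begin{prop}\label{p:sharp}
Let $\iota$ be a locally inner endomorphism of $G$.
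\begin{enumerate}
\item Some coadjoint orbit contains no Lagrangian $A^\iota(\infty)$-orbit.
\item If $\iota$ is surjective, then $G\cdot E$ is such an orbit.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $A^\iota(\infty)\cdot Y$ is Lagrangian, and put $W=\iota^*Y$. If $[h,W]\in\fa_W^\perp$, then $[d\iota(h),Y]\in(\fa_Y^\iota)^\perp$. Since $\tr(W[h,h'])=\tr(Y[d\iota(h),d\iota(h')])$, the space $\fa_W^\perp$ is isotropic. If moreover $r(W)=\infty$, then Theorem \ref{thm:class} and Kostant's criterion show that $W_n$ is regular in $\fg_n$ for every even $n$. We contradict this in both parts.

(1) The map $\iota^*$ is surjective, so we can choose $X$ with $\iota^*X=E$. For $Y\in G\cdot X$, the matrix $Y-X$ has some finite rank $q$. By (\ref{eq:twist}), $\rk(W-E)\le q$. Hence $r(W)=\infty$, and the centralizer of $W_n$ has dimension at least $n^2/4-2qn$. So $W_n$ is not regular for sufficiently large $n$.

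(2) Let $Y\in G\cdot E$. Each $\fg_k$ lies in some $d\iota(\fg_n)$, and then $\rk(Y_k-cI_k)\le\rk(W_n-cI_n)$ for even $k,n$, by (\ref{eq:twist}). Thus $r(W)=\infty$. The centralizer of $Y$ in $\fg$ is nonabelian, and $d\iota^{-1}$ carries it to the centralizer of $W$. So for sufficiently large $n$, the element $W_n$ has a nonabelian centralizer and is not regular.
\end{proof}

\begin{thebibliography}{KW}

\bibitem[Bik]{Bik} A.~Bik, \emph{Noetherianity up to conjugation of locally diagonal inverse limits}, arXiv:1802.10337.

\bibitem[BP]{BP} R.~Bielawski and V.~Pidstrygach, \emph{Gelfand-Zeitlin actions and rational maps}, Math. Z. \textbf{260} (2008), 779--803.

\bibitem[CE]{CE} M.~Colarusso and S.~Evens, \emph{The complex orthogonal Gelfand-Zeitlin system}, arXiv:1808.04424.

\bibitem[CL]{CL} M.~Colarusso and M.~Lau, \emph{Lie-Poisson theory for direct limit Lie algebras}, arXiv:1309.5653. Numbering refers to the arXiv version.

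\bibitem[Col]{Col} M.~Colarusso, \emph{The Gelfand-Zeitlin integrable system and its action on generic elements of $\fgl(n)$ and $\mathfrak{so}(n)$}, arXiv:0811.0835.

\bibitem[Eg]{Eg} R.~H.~Eggermont, \emph{Finiteness properties of congruence classes of infinite matrices}, arXiv:1411.0526.

\bibitem[GZ]{GZ} I.~M.~Gelfand and A.~V.~Zelevinsky, \emph{Models of representations of classical groups and their hidden symmetries}, Funct. Anal. Appl. \textbf{18} (1984), 183--198.

\bibitem[Ka]{Ka} R.~E.~Kalman, \emph{Mathematical description of linear dynamical systems}, J. SIAM Control Ser. A \textbf{1} (1963), 152--192.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[KW]{KW} B.~Kostant and N.~Wallach, \emph{Gelfand-Zeitlin theory from the perspective of classical mechanics. I}, Studies in Lie Theory, Progr. Math. 243, Birkh\"auser, 2006, 319--364.

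\bibitem[Pr]{Pr} R.~A.~Proctor, \emph{Odd symplectic groups}, Invent. Math. \textbf{92} (1988), 307--332.

\bibitem[PY]{PY} D.~I.~Panyushev and O.~S.~Yakimova, \emph{Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties}, arXiv:1902.09221.

\bibitem[SP]{SP} N.~Shomron and B.~N.~Parlett, \emph{Linear algebra meets Lie algebra: the Kostant-Wallach theory}, arXiv:0809.1204.

\end{thebibliography}

\end{document}
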